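\documentclass[11pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the optimal delay of redundancy models with identical copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much redundancy can reduce the delay of a large, heavily loaded system when the copies of a job are identical. Each job is sent to $d\ge2$ out of $K$ servers chosen at random, and leaves when one copy completes. Job sizes $X$ have mean one and belong to a class that includes all phase-type distributions. Each server may use any size-blind discipline based on the history of its own queue. We prove that, as $K\to\infty$ and then the load $\rho\to1$, the smallest achievable mean delay is asymptotic to
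\[
\Big(1-\frac1d\Big)\frac{\E X^2}{2(1-\rho)},
\]
and that Random Order of Service (ROS) attains it. The logarithmic delay known for independent copies is therefore out of reach of every such discipline. We also obtain the heavy-traffic behavior of ROS uniformly in $K$: the factor above becomes $1-1/d+1/K$, and for fixed $K$ the scaled number of jobs has a Gamma limit. It follows that two copies are best, and that they at most halve the delay of the same system without redundancy.
\end{abstract}

\section{Introduction}
A dispatcher that does not know the state of the servers can send a job to several of them and keep the first answer. This is done in large computer systems \cite{DB13}, and the best understood model predicts a dramatic benefit. With $d$ independent exponential copies and First-Come-First-Served (FCFS) servers, the mean delay of a large system grows like $\frac1{d-1}\log\frac1{1-\rho}$ as the load $\rho$ tends to one \cite{GHSVZ17,SS20}. Without redundancy it is $\frac1{1-\rho}$. However, a large job stays large when it is replicated \cite{GHSV17}. If the copies are identical, all work done on a copy that is later cancelled is lost.

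Anton, Ayesta, Jonckheere and Verloop \cite{AAJV19} showed that with identical copies the discipline decides whether the system is stable at all. FCFS and Processor Sharing (PS) lose part of the stability region, while Random Order of Service (ROS) does not. They asked which other disciplines behave like ROS, and how the performance of such disciplines depends on $d$. They also observed in simulations that ROS performs best with $d=2$.

Behind these questions lies a design problem. How small can the delay be with identical copies, and which discipline should the servers use? In this paper we solve this problem for large systems in heavy traffic.

\subsection{Main contributions}
We call a discipline \emph{local} if each server acts only on what has happened in its own queue. Preemption, idling, unlimited memory, shared randomness and different rules at different servers are all allowed. Job sizes $X$ have mean one, and we write $\sigma=\E X^2/2$. Table~\ref{tab} places our results next to the known ones.

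\begin{table}[h]
\centering
\caption{Mean delay as $K\to\infty$ and then $\rho\to1$, for exponential sizes ($\sigma=1$).}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Copies} & \textbf{Discipline} & \textbf{Mean delay}\\ \hline
no redundancy & FCFS, PS or ROS & $1/(1-\rho)$\\ \hline
i.i.d. & FCFS & $\sim\frac1{d-1}\log\frac1{1-\rho}$ \ \cite{GHSVZ17,SS20}\\ \hline
identical & PS & unstable for $\rho>1/d$ \ \cite{AAJV19}\\ \hline
identical & ROS & $\sim(1-1/d)/(1-\rho)$ \ (Theorem~\ref{thm:ros})\\ \hline
identical & best local discipline & $\sim(1-1/d)/(1-\rho)$ \ (Corollary~\ref{cor:opt})\\ \hline
\end{tabular}
\end{table}

Our first result is a lower bound for \emph{all local disciplines} (Theorem~\ref{thm:lb}). At every load, the mean delay of a large system is at least $(1-1/d)\frac{\rho}{2(1-\rho)}$. In heavy traffic the bound improves to $(1-1/d)\frac{\sigma}{1-\rho}$. Servers that cannot coordinate can avoid duplicate work only by spreading their starting times, and this takes time.

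Our second result is a Pollaczek--Khinchine formula for \emph{ROS} (Theorem~\ref{thm:ros}). As $\rho\to1$, uniformly in $K$, the mean delay is asymptotic to
\[
\Big(1-\frac1d+\frac1K\Big)\frac{\sigma}{1-\rho}.
\]
For fixed $K$ the scaled number of jobs converges to a Gamma law, and not to the exponential law of a fully pooled system.

The two constants agree as $K\to\infty$. Hence ROS is asymptotically optimal among all local disciplines. The formula also proves that $d=2$ is the best degree under ROS in heavy traffic. Finally, if $\E X^2>4$, a large and heavily loaded system is better off with PS and no redundancy than with $d\ge2$ copies under any local discipline.

Section~\ref{sec:rel} reviews earlier work and Section~\ref{sec:model} defines the model. The lower bound is in Section~\ref{sec:lb} and the analysis of ROS in Section~\ref{sec:ros}. Section~\ref{sec:opt} combines them, and Section~\ref{sec:conc} concludes. All proofs of lemmas and theorems are in the Appendix.

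\section{Related work}\label{sec:rel}
The closest work is \cite{AAJV19}, which proves that ROS with identical exponential copies is stable for $\rho<1$. Its proof shows that two servers rarely serve the same job when queues are long, so that the waste vanishes on the fluid scale. We compute this waste on the finer scale where it determines the delay. Further stability results appear in \cite{AAJV20,RBB19} and are surveyed in \cite{survey}.

Delay has mostly been studied under FCFS. For i.i.d.\ exponential copies, Gardner et al.\ \cite{GHSVZ17} give exact and many-server formulas. Cardinaels et al.\ \cite{CBL20} prove that this model pools its servers completely in heavy traffic, with an exponential limit. Shneer and Stolyar \cite{SS20} and Stolyar \cite{St21} justify many-server limits for broad classes of FCFS redundancy models. Hellemans and Van Houdt give a numerical method for identical copies \cite{HV19}. They also prove logarithmic growth of the delay for policies such as cancel-on-start \cite{HV20}, where a server announces that it starts a job.

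Less is known beyond FCFS. Gast and Van Houdt \cite{GV24} develop approximations for several disciplines with i.i.d.\ copies, and give numerical evidence that these are not asymptotically exact. Anton, Righter and Verloop \cite{ARV22} compare disciplines in nested systems and conjecture that ROS improves on FCFS for identical copies. We know of no earlier heavy-traffic formula for ROS with identical copies, and of no delay lower bound that captures the cost of duplicate work under all local disciplines.

We borrow several ideas from other settings. Gamarnik et al.\ \cite{GTZ20} prove delay lower bounds for a whole class of dispatchers with limited information. Bounding the spread of a perturbation by a branching argument is standard in mean-field queueing \cite{BLP12}. Our treatment of ROS follows the steady-state drift method \cite{ES12}, with residual times in the test functions as in \cite{BDM17}. A capacity loss inversely proportional to the queue length also arises for Join-the-Shortest-Queue \cite{GW19}, where it is caused by idleness.

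\section{Description of the model}\label{sec:model}
There are $K$ servers of unit speed. Jobs arrive as a Poisson process of rate $\lambda=\rho K$, with $0<\rho<1$. Each job has a \emph{type} $c$, a uniformly chosen set of $d$ servers, and places one copy at each of them. We fix $d\ge2$ and let $K\ge d$. All copies of a job have the same size. Sizes are i.i.d., independent of arrival times and types, and distributed as $X$. A job leaves, with all its copies, when the service received by one copy reaches its size. We write
\[
\E X=1,\qquad \sigma=\E X^2/2,\qquad \eps=1-\rho,\qquad \kappa=1-1/d .
\]
Throughout, $X$ has a density $f$, a bounded hazard rate and a bounded mean residual life:
\begin{equation}\label{eq:ass}
f(x)\le\beta\,\Pp(X>x),\qquad \E[X-x\mid X>x]\le r,\qquad x\ge0,
\end{equation}
for some constants $\beta$ and $r$. This holds for every phase-type distribution on $(0,\infty)$. It implies that all moments of $X$ are finite and that $\Pp(X>x)>0$ for all $x$. The letter $C$ denotes constants that depend only on $d$ and the law of $X$.

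\begin{definition}
The \emph{history} of a server lists the arrival and departure times of its copies, and states which departures were its own completions. Under a \emph{local discipline}, after each event in its history a server chooses a schedule and follows it until its next event. A schedule gives the service rates of its copies as measurable functions of time, with sum at most one. The choice is a measurable function of the server's index, its history and a random seed. The seed is independent of the jobs and may be shared by all servers.
\end{definition}

The rules may be tuned to $K$, $d$, $\rho$ and the law of $X$. A server is not told the size of a job or where its other copies are. FCFS, PS, Last-Come-First-Served and Least-Attained-Service are local. So is ROS, under which a free server picks one of its copies uniformly at random and serves it until that job leaves.

The system starts empty. If $D_j$ is the time that job $j$ spends in the system, the \emph{mean delay} of a discipline is
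\[
\liminf_{n\to\infty}\ \frac1{\lambda n}\,\E\sum_{j\text{ arriving in }[0,n]}D_j\ \in[0,\infty],
\]
with $n$ running through the integers. For a stable regenerative system this is the steady-state mean sojourn time. We denote it by $D^{ROS}(K,\rho)$ under ROS, and write $D^*(K,\rho)$ for its infimum over all local disciplines.

\section{Local disciplines and identical copies}\label{sec:lb}

\begin{theorem}\label{thm:lb}
\begin{enumerate}[label=(\roman*)]
\item For every $\rho<1$, \ $\displaystyle\liminf_{K\to\infty}D^*(K,\rho)\ge\Big(1-\frac1d\Big)\frac{\rho}{2(1-\rho)}$.
\item In heavy traffic, \ $\displaystyle\liminf_{\rho\to1}\ (1-\rho)\liminf_{K\to\infty}D^*(K,\rho)\ge\Big(1-\frac1d\Big)\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Intuition behind the lower bound}
In a large system, the $d$ servers of a job are a random sample of all servers, and they are unlikely to hear from one another while the job is present. Their schedules for the job are therefore conditionally i.i.d. If the job is typically done within a time $D$, there is a chance of order $1/D$ that two servers work on it at nearly the same moment. The waste per job is thus at least of order $1/D$. On the other hand it cannot exceed the spare capacity per job, which is $\eps/\rho$.

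\subsection{Proof of the lower bound}
We first study one job in isolation. An \emph{isolated job} consists of a random environment $\omega$ and random functions $a_1,\dots,a_d$ that are i.i.d.\ given $\omega$, all independent of $X$. Each $a_i$ is nondecreasing, $1$-Lipschitz and unbounded, with $a_i(0)=0$. It represents the service offered to copy $i$. The delay and the waste of a job of size $x$ are
\[
\tau_x=\inf\{t:\max_i a_i(t)\ge x\},\qquad W_x=\sum_i a_i(\tau_x)-x .
\]
The next lemma is the trade-off between the two. Its second part says that, if the waste is small, jobs of different sizes have almost the same delay distribution.

\begin{lemma}\label{lem:trade}
For an isolated job, $t>0$ and $0<y<x$,
\begin{align}
\E W_x\cdot\E(\tau_x\wedge t)&\ge\frac\kappa2\,x^2\,\Pp(\tau_x\le t)^2,\label{eq:t1}\\
\Pp(\tau_y\le t<\tau_x)^2&\le\frac{2\,\E W_x}{\kappa y}.\label{eq:t2}
\end{align}
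\end{lemma}

To apply this to the real system, we must rule out that servers coordinate by using cancellations as signals. Consider two systems with the same jobs and seed, which coincide up to a time $t_0$. Let $\Delta_0$ be a set of servers determined by the past at $t_0$. After $t_0$ these servers may use different local disciplines in the two systems. We also allow an extra job of infinite size, provided that its copies outside $\Delta_0$ are the same in both systems. Define an increasing set $\Delta(t)$ by $\Delta(t_0)=\Delta_0$ and the following rule: when a job present in both systems is completed, in either system, by a server of $\Delta$, all its servers join $\Delta$.

\begin{lemma}\label{lem:spread}
Servers outside $\Delta(t)$ have the same history in both systems up to time $t$. Moreover, $\E|\Delta(t_0+t)|\le e^{2\beta dt}\,\E|\Delta_0|$.
\end{lemma}

This allows us to extract an isolated job from any sequence of large systems. No stationarity or mean-field limit is required.

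\begin{lemma}\label{lem:red}
Let $\liminf_K D^*(K,\rho)<D<\infty$ and $\eta>0$. Then there is an isolated job with $\E\tau_X\le D+\eta$ and $\E W_X\le\eps/\rho+\eta$.
\end{lemma}

Theorem~\ref{thm:lb} follows from Lemmas~\ref{lem:trade} and~\ref{lem:red}; see Appendix A.

\section{ROS and identical copies}\label{sec:ros}

\begin{theorem}\label{thm:ros}
Under ROS the system is stable for all $K\ge d$ and $\rho<1$, and
\[
\lim_{\rho\to1}\ \sup_{K\ge d}\ \Big|(1-\rho)D^{ROS}(K,\rho)-\Big(1-\frac1d+\frac1K\Big)\sigma\Big|=0 .
\]
Let $\bar N$ be the number of jobs in steady state, and let $\rho\to1$. For fixed $K$, $(1-\rho)\bar N$ converges in law to the Gamma distribution with shape $1+K(1-1/d)$ and scale $\sigma$. If $K\to\infty$, at any speed, then $(1-\rho)\bar N/K\to(1-1/d)\sigma$ in probability.
\end{theorem}

\subsection{Intuition behind the heavy-traffic limit}
Suppose that all queues have length $Q=d\bar N/K$. While a job is in service, each of its other $d-1$ servers picks it at rate $1/Q$, and then wastes the remaining service time. The mean waste per job is $(d-1)\sigma/Q$. The total work therefore has drift $-\eps K+\kappa\sigma K^2/\bar N$ and variance rate $2\sigma K$. A diffusion with these coefficients has the stated Gamma law. The proof must show that the queues are indeed nearly equal, and that rare short queues lose only $o(\eps)$ of the capacity, however large $K$ is.

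\subsection{Proof of the heavy-traffic limit}
A job is \emph{waiting} until one of its copies is picked. That pick is the \emph{start} of the job, and the server is its \emph{leader}. The job leaves $X$ time units later. A server that picks an already started job is a \emph{follower}. Picks at the same instant are made in random order, after the arrival or departure that caused them. We use the following notation:
\begin{itemize}[nosep]
\item $N$ is the number of waiting jobs, and $Q_u$ the number of those with a copy at server $u$;
\item $A_u$ is the number of started jobs with a copy at $u$, and $B_u$ their total residual size;
\item $\ell_u$ indicates that $u$ is a leader, and $R_u$ is the residual size of the job it leads ($0$ if none);
\item $Z=\eps\,(N+\sum_uR_u)/K$ is the scaled work;
\item $I_u(T)$ and $Y_u(T)$ count the arrivals and the starts in $(0,T]$ of jobs with a copy at $u$.
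\end{itemize}
In steady state, $\E^0$ denotes the average over starts (the Palm expectation). Under $\E^0$ the state is evaluated just before the start, $v$ is the leader and $c$ is the type of the job. By symmetry and Little's law, $\E\ell_u=\rho$, $\E A_u=d\rho$ and $\E Y_u(T)=d\rho T$.

A single family of test functions gives estimates that do not depend on $K$.

\begin{lemma}\label{lem:est}
For every $\rho<1$ the system regenerates at the empty state, with finite mean cycle length. For $\rho\ge1/2$ and every integer $L\ge1$, in steady state,
\begin{gather}
\E Q_u\le C/\eps,\qquad \E^0\sum_{s\in c}\frac{((Q_s-Q_v)^+)^2}{Q_s}\le C,\label{eq:e1}\\
\E[(1-\ell_u)(L-Q_u)^+]\le(d\eps L+C)\,\Pp(Q_u<L),\label{eq:e2}\\
\eps\,\E(Q_u-L)^+\le\E^0\Big[B_v\sum_{s\in c}\min(1,Q_s/L)\Big]+C\big(\eps+1/L+\Pp(Q_u+1\ge L)\big).\label{eq:e3}
\end{gather}
\end{lemma}

In the remaining lemmas, limits are taken along an arbitrary sequence of stationary systems with $\rho\ge1/2$ and $\eps\to0$. The number of servers may vary along the sequence. We first exclude bursts of starts, and then show that all queues are equal on the scale $1/\eps$.

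\begin{lemma}\label{lem:burst}
Fix $T>0$. Then $Q_u\to\infty$ in probability, and $u$ is a leader throughout $[0,T]$ with probability tending to one. The variables $Y_u(T)$ are uniformly integrable, and so are the variables $B_v$ under $\Pp^0$.
\end{lemma}

\begin{lemma}\label{lem:coll}
The variables $\eps Q_u$ are uniformly integrable, and $\E|\eps Q_u-dZ|\to0$.
\end{lemma}

We may now pass to a subsequence along which $Z$ converges in law to some $\bar Z$. The last two lemmas identify the lost capacity.

\begin{lemma}\label{lem:rate}
For bounded Lipschitz $h$, \ $\E^0[B_v\,h(Z,\eps Q_v)]\to(d-1)\sigma\,\E h(\bar Z,d\bar Z)$.
\end{lemma}

\begin{lemma}\label{lem:loss}
We have $\kappa\sigma\,\E[1/\bar Z]\le1$. For bounded Lipschitz $g$,
\[
\eps^{-1}\,\E[(1-\ell_u)g(Z)]\to\kappa\sigma\,\E[g(\bar Z)/\bar Z].
\]
\end{lemma}

Inserting Lemma~\ref{lem:loss} into the balance equation of $Z$ gives Theorem~\ref{thm:ros}; see Appendix B.

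\section{Optimal discipline and number of copies}\label{sec:opt}
Since $D^*\le D^{ROS}$, Theorems~\ref{thm:lb} and~\ref{thm:ros} together give our main conclusion.

\begin{corollary}\label{cor:opt}
ROS is asymptotically optimal among local disciplines:
\[
\lim_{\rho\to1}(1-\rho)\liminf_{K\to\infty}D^*(K,\rho)=\lim_{\rho\to1}(1-\rho)\limsup_{K\to\infty}D^{ROS}(K,\rho)=\Big(1-\frac1d\Big)\frac{\E X^2}{2}.
\]
\end{corollary}

Without redundancy each server is an $M/G/1$ queue. Its mean delay is $1+\rho\sigma/\eps$ under ROS or FCFS, and $1/\eps$ under PS. Comparing constants yields the following.

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item Let $K\ge3$. For $\rho$ close enough to one, $d=2$ is the unique minimizer of the mean delay of ROS over $1\le d\le K$. Its ratio to the mean delay for $d=1$ tends to $\frac12+\frac1K$.
\item Let $\E X^2>4$ and $d\ge2$. For $\rho$ close enough to one and then $K$ large enough, every local discipline has a larger mean delay than PS without redundancy.
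\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conc}
With identical copies, local scheduling cannot reproduce the logarithmic delay of the i.i.d.\ model. In large, heavily loaded systems the best possible delay is $1-1/d$ times the Pollaczek--Khinchine delay, and ROS achieves it without any tuning. Among size-blind schemes, a larger gain requires information that breaks the symmetry between the copies, such as a message when service starts or a designated primary copy.

Some cases remain open. The lower bound lets $K\to\infty$ first, and we do not claim that ROS is optimal for fixed $K$. The bound does not cover disciplines that know job sizes. Assumption \eqref{eq:ass} excludes deterministic and heavy-tailed sizes, although the formula makes sense whenever $\E X^2<\infty$.

\appendix
\section*{Appendix}
We use standard Palm calculus \cite{BB03} and renewal theory \cite{As03}.

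\subsection*{A: Proofs of Section~\ref{sec:lb}}

\subsubsection*{Proof of Lemma~\ref{lem:trade}}
Classify each copy as \emph{out}, \emph{on} or \emph{off}, by the same rule applied to its own function $a_i$. Let $U$ be the event that no copy is out, and let $J$ be the number of copies that are on. Given $\omega$ and $U$, the variable $J$ is binomial with parameters $d$ and some $p$. Put $z=1-(1-p)^d=\Pp(J\ge1\mid U,\omega)$. The series of $1-(1-z)^{1/d}$ has nonnegative coefficients, so
\[
\E[(J-1)^+\mid U,\omega]=d\big(1-(1-z)^{1/d}\big)-z\ge\kappa z^2/2 .
\]
Averaging over $\omega$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:bin}
\E[(J-1)^+;U]\ge\frac\kappa2\,\frac{\Pp(J\ge1,U)^2}{\Pp(U)},
\end{equation}
where $0/0=0$.

Let $T_i\ge x$ be the first time at which $a_i=x$, and let $i^*$ attain $\tau_x=\min_iT_i$. For $s\ge0$, call copy $i$ out if $T_i\le s$, and on if $s<T_i\le s+x$. Let $J_s$ be the number of copies that are on. The Lipschitz property gives $a_i(\tau_x)\ge(\tau_x-T_i+x)^+$. Hence
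\[
W_x\ge\sum_{i\ne i^*}(\tau_x-T_i+x)^+=\int_0^{\tau_x}(J_s-1)^+\,ds .
\]
By \eqref{eq:bin} and Cauchy--Schwarz,
\[
\E W_x\ge\frac\kappa2\int_0^t\frac{\Pp(s<\tau_x\le s+x)^2}{\Pp(\tau_x>s)}\,ds\ge\frac{\kappa}{2\,\E(\tau_x\wedge t)}\Big(\int_0^t\Pp(s<\tau_x\le s+x)\,ds\Big)^2 .
\]
Since $\tau_x\ge x$, the last integral is at least $x\,\Pp(\tau_x\le t)$. This proves \eqref{eq:t1}.

Now call copy $i$ out if $a_i(t)\ge x$, and on if $y\le a_i(t)<x$. On $U=\{\tau_x>t\}$ we have $W_x\ge y(J-1)^+$, so \eqref{eq:bin} gives \eqref{eq:t2}.\qed

\subsubsection*{Proof of Lemma~\ref{lem:spread}}
We use induction over events. A server outside $\Delta$ has followed the same schedules in both systems. A job that it completes in one system is therefore completed by it in both. If one of its jobs is completed by a server of $\Delta$, it joins $\Delta$. This proves the first claim. It also shows that a job present in only one system has all its servers in $\Delta$.

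For the second claim, condition on the arrival times and types, fix a job $j$ of finite size $X_j$, and run both systems with $X_j$ replaced by $\infty$. Let $\mu_j(t)$ be the largest service received by a copy of $j$ in either system. Let $E_j$ be the set of times $t>t_0$ at which this maximum is attained at a server of $\Delta(t-)$. These objects are independent of $X_j$, and they agree with the true ones until $\mu_j$ reaches $X_j$. Job $j$ can enlarge $\Delta$ only at that moment, and only if the moment lies in $E_j$. The probability that this happens by time $t$ is
\[
\E\int_{E_j\cap[t_0,t]}f(\mu_j(s))\mu_j'(s)\,ds\le\beta\,\E\int_{E_j\cap[t_0,t]}\one\{X_j>\mu_j(s)\}\,\mu_j'(s)\,ds .
\]
Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So on $E_j$, $\mu_j'$ is almost everywhere a rate at which some server of $\Delta$ serves $j$ in one of the systems. These rates sum over $j$ to at most $2|\Delta(s)|$. Thus
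\[
\E|\Delta(t)|\le\E|\Delta_0|+2\beta d\int_{t_0}^t\E|\Delta(s)|\,ds,
\]
and Gronwall's lemma applies.\qed

\subsubsection*{Proof of Lemma~\ref{lem:red}}
Fix $T,\delta>0$. For arbitrarily large $K$ there are a local discipline and an integer $n\ge T/\delta$ such that the jobs arriving in $[0,n]$ have expected total delay at most $\lambda nD$. Add a tagged job of size $X$, arriving at a uniform time $\theta\in[0,n]$, at uniformly chosen distinct servers $s_1,\dots,s_d$. By the Mecke formula for Poisson processes, the expectation of a quantity attached to this job is $(\lambda n)^{-1}$ times its expected sum over the jobs arriving in $[0,n]$. Let $y_i(t)$ be the service that its copy at $s_i$ receives during $[\theta,\theta+t]$. Then the tagged job has mean delay at most $D$, and
\begin{equation}\label{eq:cap}
\E\sum_iy_i(T)\le\frac{K(n+T)}{\lambda n}\le\frac{1+\delta}\rho .
\end{equation}

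\emph{Step 1: freezing long queues.} For an integer $t_0\in[0,n)$, call a server \emph{heavy} if it holds more than $M$ copies at time $t_0$. In the \emph{frozen} system, heavy servers stop working at $t_0$. This is again a local discipline. Job $j$ is present at no more than $D_j+1$ integer times. So, averaged over $t_0$, the expected number of heavy servers is at most $dK(D+1)/M$.

Compare the true and the frozen systems by Lemma~\ref{lem:spread}, with $\Delta_0$ the set of heavy servers, and put $\Delta=\Delta(t_0+T+1)$. The number of arrivals at a given server during $[t_0,t_0+1]$ has second moment at most $d+d^2$. By Cauchy--Schwarz, the expected number of jobs that arrive in this interval and have a server in $\Delta$ is at most $(K(d+d^2)\E|\Delta|)^{1/2}$. Average over $t_0$ and apply the Mecke formula, with $t_0=\lfloor\theta\rfloor$. The tagged job has a server in $\Delta$ with probability at most
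\[
\rho^{-1}\big((d+d^2)\,e^{2\beta d(T+1)}\,d(D+1)/M\big)^{1/2}.
\]
Choose $M$, independently of $K$, so that this is at most $\delta$. Outside this event, freezing does not change the $y_i$ on $[0,T]$. From now on we work in the frozen system.

\emph{Step 2: the copies do not interact.} Let $\omega$ consist of $\theta$, the seed and all other jobs. For a set $F$ of servers, replace the tagged job by a job of infinite size with copies at $F$. Let $a_s^F(t)$ be the service that $s\in F$ gives it during $[\theta,\theta+t]$. For fixed $s$ and $F$, this is a function of $\omega$. We claim that, with probability tending to one as $K\to\infty$,
\begin{equation}\label{eq:sup}
a_{s_i}^{\{s_1,\dots,s_d\}}=a_{s_i}^{\{s_i\}}\quad\text{on }[0,T],\text{ for all }i .
\end{equation}
Start from $F=\{s_i\}$ and add the other servers one at a time. When $s$ is added, apply Lemma~\ref{lem:spread} from time $\theta$ with $\Delta_0=\{s\}$. It suffices to show that $\Pp(s_i\in\Delta(\theta+T))\to0$.

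We have $|\Delta(\theta+T)|\le k$ except with probability $e^{2\beta dT}/k$. Draw an arrow from each server that is not heavy to all servers of every untagged job that it holds at $t_0$ or receives during $[t_0,t_0+T+1]$. This graph is a function of $\omega$. Heavy servers complete nothing, so if $|\Delta(\theta+T)|\le k$, every member of this set can be reached from $s$ by fewer than $k$ arrows. With probability tending to one, no server receives more than $\log K$ jobs in that interval. Then at most $(d(M+\log K))^k=o(K)$ servers can be reached in this way. Given $\omega$ and $s$, the server $s_i$ is uniform among the other $K-1$ servers. Letting $K\to\infty$ and then $k\to\infty$ proves \eqref{eq:sup}.

\emph{Step 3: the isolated job.} Couple $(s_i)$ with i.i.d.\ uniform servers $(s_i')$, so that they differ with probability at most $d^2/K$. Let $a_i=a_{s_i'}^{\{s_i'\}}$ on $[0,T]$, continued with slope one afterwards. This defines an isolated job. Until it is completed, the tagged job is treated exactly as a job of infinite size. So for large $K$, outside an event of probability $3\delta$, we have $y_i(t)=a_i(t\wedge\tau_X)$ for all $i$ and $t\le T$, and the tagged job leaves by time $\theta+T$ exactly when $\tau_X\le T$.

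In particular $\Pp(\tau_X>T)\le D/T+3\delta$, and
\[
b:=\E[X;\tau_X>T]\le\big(2\sigma(D/T+3\delta)\big)^{1/2}.
\]
Since $\tau_X\le T+X$, we obtain from \eqref{eq:cap}
\[
\E\tau_X\le D+3\delta T+b,\qquad \E W_X\le\frac{1+\delta}{\rho}+3\delta dT+db-1 .
\]
Take $T$ large and then $\delta$ small.\qed

\subsubsection*{Proof of Theorem~\ref{thm:lb}}
(i) Letting $t\to\infty$ in \eqref{eq:t1} gives $x\le(2\,\E W_x\,\E\tau_x/\kappa)^{1/2}$. Integrate over the law of $X$ and use Cauchy--Schwarz to obtain $\E W_X\,\E\tau_X\ge\kappa/2$. Lemma~\ref{lem:red} now gives the claim.

(ii) Suppose that $\eps\liminf_KD^*(K,\rho)\to\alpha<\infty$ along a sequence $\rho\to1$. By (i), $\alpha>0$. Lemma~\ref{lem:red} gives isolated jobs with $\eps\,\E\tau_X\le\alpha+o(1)$ and $\E W_X\le\eps(1+o(1))$. We claim that for each $x>0$,
\begin{equation}\label{eq:wx}
\liminf\ \E W_x/\eps\ge\kappa x^2/(2\alpha).
\end{equation}
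We may pass to a subsequence that attains the lower limit, and assume that this limit is finite. Fix $y\in(0,x)$ and put $\alpha_y=\alpha/\Pp(X\ge y)$. Since $\tau_y$ is nondecreasing in $y$, we have $\eps\,\E\tau_y\le\alpha_y+o(1)$. By \eqref{eq:t2}, $\Pp(\tau_x>s)-\Pp(\tau_y>s)\to0$ uniformly in $s$. For $t=H/\eps$, with $H>\alpha_y$ fixed, it follows that
\[
\eps\,\E(\tau_x\wedge t)\le\alpha_y+o(1),\qquad\Pp(\tau_x>t)\le\alpha_y/H+o(1).
\]
Then \eqref{eq:t1} bounds the left side of \eqref{eq:wx} from below by $\kappa x^2(1-\alpha_y/H)^2/(2\alpha_y)$. Letting $H\to\infty$ and $y\to0$ proves \eqref{eq:wx}. Fatou's lemma gives $1\ge\kappa\,\E X^2/(2\alpha)$, that is, $\alpha\ge\kappa\sigma$.\qed

\subsection*{B: Proofs of Section~\ref{sec:ros}}

\subsubsection*{Some properties of ROS}
\begin{enumerate}[label=(P\arabic*)]
\item The \emph{observed past} records everything except the sizes of the jobs still present. Given the observed past at a fixed time, an arrival or a pick, the residual sizes of started jobs are independent. By \eqref{eq:ass}, each residual $R$ has conditional moments $\E R\le r$ and $\E R^2=2\int_0^\infty\E(R-t)^+dt\le2r\,\E R$.

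\item We may draw the size of a job at its start, from an i.i.d.\ \emph{list} that belongs to its leader. At a fixed time or a pick, let $n_u(T)$ be one plus the number of partial sums of the unused part of $u$'s list that are at most $T$. This variable is independent of the past and bounds the number of starts by $u$ in the next $T$ time units. Also $\E n_u(T)^2\le C(1+T)^2$. Given the past, the lists and the arrival process, a start selects uniformly among the waiting jobs of its leader.

\item A pick of $u$ selects each started job at $u$ with the same probability as each waiting job. Let $h\ge0$ be a function of the state before the pick that vanishes when $Q_u=0$, and let $R$ denote the length of a follower period. Then, summing over the picks in any time interval,
\[
\E\sum_{\text{follower periods of }u}h\,R=\E\sum_{\text{starts by }u}h\,B_u/Q_u .
\]

\item Let job $j$ leave at time $e_j$, and let $u$ be one of its servers other than its leader. Put $\Lambda_{j,u}=\sum(e_j-t)$, summed over the times $t$ of the starts by $u$ that occur between the start of $j$ and $e_j$. Summing $B_u$ over the starts by $u$ amounts to summing $\Lambda_{j,u}$ over jobs. Since $\Lambda_{j,u}\le X_j\,n_u(X_j)$, we have $\E\Lambda_{j,u}^2\le C$, given the past at the start of $j$.

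\item The process $Z$ decreases at speed $\eps\sum_u\ell_u/K$. It jumps by $\eps/K$ at an arrival and by $\eps(X-1)/K$ at a start. By (P2), given the past and the current residual sizes, its total variation over the next $T$ time units has mean at most $C\eps(1+T)$.
\end{enumerate}
In steady state, $Q_s$ crosses each level upwards and downwards at the same rate. Since Poisson arrivals see time averages,
\begin{equation}\label{eq:cross}
\E^0\sum_{s\in c}\phi(Q_s)=d\,\E\phi(Q_u+1).
\end{equation}
We write $\langle\cdot\rangle$ for the expected sum over the follower periods of $u$ that begin in $(0,1]$, with the state evaluated just before the period. The steady-state probability that $u$ is a follower is $\langle R\rangle$. So by (P1),
\begin{equation}\label{eq:R}
\langle R\rangle\le\eps,\qquad\langle R^2\rangle\le2r\eps .
\end{equation}

\subsubsection*{Proof of Lemma~\ref{lem:est}}
\emph{Step 1: the test function.} Let $J$ be $[0,\infty)$, $[0,L]$ or $[L,\infty)$, with $L=0$ in the first case. Let $q_s$ be the point of $J$ nearest to $Q_s$, and put $\psi_s=q_s-L$. Define
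\[
G_u=d\psi_u+\sum_{j\ni u}\sum_{s\in c_j}\frac{q_s-q_u}{\max(q_s,q_u)},
\]
where $j\ni u$ runs over the waiting jobs with a copy at $u$, and $c_j$ is the type of $j$. We need three properties. First, by antisymmetry,
\begin{equation}\label{eq:G1}
\sum_uG_u=d\sum_u\psi_u .
\end{equation}
Second, if $Q_u\ge1$,
\begin{equation}\label{eq:G2}
G_u\le\frac1{Q_u}\sum_{j\ni u}\sum_{s\in c_j}\psi_s .
\end{equation}
Indeed, the right side is obtained from $G_u$ by replacing each denominator by $Q_u$. If $q_s>q_u$, then $Q_u\le q_u<q_s$. If $q_s<q_u$, then $Q_u\ge q_u$. In both cases the replacement does not decrease the term. For $J=[0,\infty)$, the two sides of \eqref{eq:G2} differ by $Q_u^{-1}\sum_{j\ni u}\sum_{s\in c_j}((Q_s-Q_u)^+)^2/Q_s$.

Third, when a waiting job of type $c$ is added or removed, the changes $\delta G_u$ satisfy
\begin{equation}\label{eq:G3}
\sum_u|\delta G_u|\le C\,\one\{Q_s\in J\text{ for some }s\in c\},
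\end{equation}
where $Q_s$ is counted with the job present. If the indicator is zero, no $q_s$ changes and the job's own terms vanish. Otherwise the job's own terms contribute at most $d^2$. Further, $q_s$ changes only when $Q_s$ moves between two values $k$ and $k+1$ in $J$. It then affects at most $2dk$ terms of other jobs, each by at most $1/k$.

\emph{Step 2: a pathwise identity.} The product $R_uG_u$ decreases at rate $\ell_uG_u$ between jumps, and $R_u$ jumps from $0$ to $X$ at a start by $u$. Hence
\begin{equation}\label{eq:path}
\int_0^t\ell_uG_u\,ds=\sum_{\text{starts by }u}X\,G_u^{\rm before}+\sum_{\text{arrivals and starts}}R_u^{\rm after}\,\delta G_u-\big[R_uG_u\big]_0^t .
\end{equation}
In expectation, $X$ may be replaced by $1$ in the first sum. By (P1), the second sum is at most $r\,\E\sum|\delta G_u|$ in expectation. By \eqref{eq:G2} and uniform selection, $G_v$ at a start is at most the conditional mean of $\sum_{s\in c}\psi_s$.

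\emph{Step 3: stability.} Start empty and take $J=[0,\infty)$, so that $0\le G_u\le(2d-1)Q_u$. Each downward step of $Q_s$ is matched by an earlier upward step. Therefore, over $[0,t]$,
\[
\E\sum_{\rm starts}\sum_{s\in c}Q_s\le\E\sum_{\rm arrivals}\sum_{s\in c}(Q_s+1)=d\rho\,\E\int_0^t\sum_uQ_u+d\lambda t .
\]
Summing \eqref{eq:path} over $u$, and using \eqref{eq:G1}, \eqref{eq:G3} and symmetry, gives
\[
d\eps\,\E\int_0^tQ_u\le(2d-1)\,\E\int_0^t(1-\ell_u)Q_u+Ct .
\]
An idle server has $Q_u=0$. During a follower period, $Q_u$ grows only through arrivals, which have rate at most $d$. Thus
\begin{equation}\label{eq:fol}
\E\int_0^t(1-\ell_u)Q_u\le\E\sum_{\text{follower periods}}\big(Q_uR+dR^2/2\big)\le C(1+t).
\end{equation}
Here the term $Q_uR$ is bounded by (P3) and (P4). The term $R^2$ is bounded by (P1) and $\E\sum R\le t+r$.

So the time average of $\E Q_u$ has upper limit at most $C/\eps$. For some $k$, we therefore have $N\le k$ during at least half of the time on average. From such a state the remaining work has mean at most $k+Kr$, and it decreases at rate at least one. The system is then empty a fixed time later with probability bounded away from zero. Hence it is empty during a positive fraction of time, and the regeneration cycles have finite mean. In steady state $\E Q_u\le C/\eps$, and \eqref{eq:fol} gives
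\begin{equation}\label{eq:fol2}
\E[(1-\ell_u)Q_u]\le C,\qquad\langle Q_uR\rangle\le C .
\end{equation}

\emph{Step 4: steady state.} Take any of the intervals $J$. Put $p=\Pp(Q_u+1\in J)$ and $\mathcal D=\E^0[\sum_{s\in c}\psi_s-G_v]\ge0$. The last term of \eqref{eq:path} now has mean zero. By \eqref{eq:G3} and \eqref{eq:cross},
\[
\E[\ell_uG_u]\le\rho\,\E^0G_v+Cp\le\rho\,(d\,\E\psi_u+dp-\mathcal D)+Cp .
\]
Since $\E G_u=d\,\E\psi_u$, we obtain
\begin{equation}\label{eq:master}
d\eps\,\E\psi_u+\rho\,\mathcal D\le\E[(1-\ell_u)G_u]+Cp .
\end{equation}

For $J=[0,\infty)$, \eqref{eq:master} and \eqref{eq:fol2} give $\mathcal D\le C$, which completes \eqref{eq:e1}.

For $J=[0,L]$, all $\psi_s$ are nonpositive. So \eqref{eq:G2} gives $G_u\le\psi_u=-(L-Q_u)^+$, and this also holds when $Q_u=0$. Since $p=\Pp(Q_u<L)$ and $\E\psi_u\ge-Lp$, we obtain \eqref{eq:e2}.

For $J=[L,\infty)$ we have $G_u\le d\,\Gamma_u$, where $\Gamma_u=\sum_{j\ni u}\sum_{s\in c_j}\min(1,Q_s/L)$. The quantity $\Gamma_u$ vanishes at an idle server and grows only through arrivals. Over $t$ time units its mean increase is at most $d^2(1+Q_u/L)t$. By (P1), (P3), \eqref{eq:R} and \eqref{eq:fol2},
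\[
\E[(1-\ell_u)\Gamma_u]\le\langle\Gamma_uR\rangle+C\langle(1+Q_u/L)R^2\rangle\le\E^0[B_v\Gamma_v/Q_v]+C(\eps+1/L).
\]
At a start, $\Gamma_v/Q_v$ is the conditional mean of $\sum_{s\in c}\min(1,Q_s/L)$. So \eqref{eq:master} gives \eqref{eq:e3}.\qed

\subsubsection*{Proof of Lemma~\ref{lem:burst}}
Suppose that $u$ holds at most $k$ copies at time $0$. With probability at least $1/2$, the total remaining size of these jobs is below $2kr$. If in addition $u$ receives no copy before time $2kr$, it is idle at that time. Hence $\eps\ge\frac12e^{-2dkr}\,\Pp(Q_u+A_u\le k)$. As $\E A_u\le d$, it follows that $Q_u\to\infty$ in probability.

During $[0,T]$ we have $A_u\le A_u(0)+Y_u(T)$ and $Q_u\ge Q_u(0)-Y_u(T)$. So for any $\eta>0$, with probability tending to one, $Q_u>0$ and $A_u/Q_u\le\eta$ throughout $[0,T]$. The probability that one of the first $k$ picks makes $u$ a follower while $A_u/Q_u\le\eta$ is at most $k\eta$. Since $n_u(T)$ is tight and $\Pp(\ell_u(0)=1)\to1$, the second claim follows.

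Call a start \emph{unbalanced} if $Q_v<Q_s/2$ for some $s\in c$. By \eqref{eq:cross} and \eqref{eq:e1}, for every $k$,
\[
\Pp^0(\text{unbalanced})\le d\,\Pp(Q_u<k)+C/k ,
\]
so this probability tends to zero. Let $Y''$ count the unbalanced starts among those counted by $Y_u(T)$. Then $\E Y''\to0$.

Put $Q=Q_u(0)$, and call the $Q$ jobs waiting at $u$ at time $0$ \emph{old}. Let $Y'$ count the old jobs started in $(0,T]$ by a leader with $Q_v\ge Q/4$. Among the starts of old jobs in $(0,T]$, the first half (rounded up) occur while $Q_u\ge Q/2$. Each of these is counted by $Y'$ or $Y''$. Therefore
\[
Y_u(T)\le I_u(T)+2Y'+2Y'' .
\]
Given the state at time $0$ and the lists, two given old jobs of types $c$ and $c'$ are both counted by $Y'$ with probability at most $2(4/Q)^2\sum_{s\in c}n_s(T)\sum_{s\in c'}n_s(T)$, by (P2). Hence $\E[Y'(Y'-1)]\le C(1+T)^2$, and $Y_u(T)$ is uniformly integrable.

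Finally, $\E^0[B_v^2;A_v\le k]\le2r^2k^2$ by (P1). By (P4) and Cauchy--Schwarz, $\E^0[B_v;A_v>k]\le C\sqrt{p_k}$, where $p_k$ is the $\Pp^0$-probability that $A_u>k$ for some $u\in c$ at some time during the service of the job. For every $T$,
\[
p_k\le\Pp(X>T)+\rho^{-1}\,\E\big[Y_u(1);\,A_u(0)+Y_u(T+1)>k\big].
\]
So $p_k\to0$ as $k\to\infty$, uniformly along the sequence. This proves the last claim.\qed

\subsubsection*{Proof of Lemma~\ref{lem:coll}}
Put $m=1/\eps$ and apply \eqref{eq:e3} with $L=\lceil Hm\rceil$. By \eqref{eq:cross} and \eqref{eq:e1}, $\E^0\sum_{s\in c}\min(1,Q_s/L)\le C/H$. Since $B_v$ is uniformly integrable, the upper limit of the right side of \eqref{eq:e3} tends to zero as $H\to\infty$. Thus $\eps Q_u$ is uniformly integrable.

Fix $0<\delta<\eta<1<H$, and let $T=\delta m$. Let $p$ be the probability that $d$ given servers have queue lengths at most $Hm$, with largest and smallest differing by at least $3\eta m$. We show that $p\to0$.

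Call a start \emph{lopsided} if $Q_v+\eta m\le Q_s\le(H+1)m$ for some $s\in c$. By \eqref{eq:e1}, the expected number of lopsided starts in $(0,2T]$ is $O(K)$. The constants in $O(\cdot)$ may depend on $\delta,\eta,H$.

Call a server $s$ \emph{calm} if $I_s(2T)+Y_s(2T)\le\eta m$ and $s$ makes at least $T/2$ starts in $(T,2T]$. The first condition fails with probability at most $4d\delta/\eta$. The second fails with probability $o(1)$ by the law of large numbers, because $\E R_s(T)\le r$ and the mean time during which $s$ is not a leader in $(T,2T]$ is $\delta$.

\emph{Mark} a job if it arrives in $(0,T]$ and its servers satisfy, at time $0$, the condition that defines $p$. The expected number of marked jobs is $\lambda Tp$. Let $u$ and $w$ be the servers of a marked job with the shortest and longest queue at time $0$. If all its servers are calm, then throughout $[0,2T]$,
\[
2\eta m\le Q_w\le(H+1)m,\qquad Q_u\le Q_w-\eta m .
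\]
Every marked job falls into one of four classes.
\begin{enumerate}
\item One of its servers is not calm. By Cauchy--Schwarz, the expected number of such jobs is at most $K(1+dT)(4d\delta/\eta+o(1))^{1/2}$.
\item It is started by time $2T$ by a leader with $Q_v\ge\eta m$. By (P2), the expected number is at most $\lambda T\cdot C(1+T)/(\eta m)$.
\item Its servers are calm, and it is started by time $2T$ by a leader with $Q_v<\eta m$. This start is lopsided, so the expected number is $O(K)$.
\item Its servers are calm, and it is still waiting at time $2T$. At each of the at least $T/2$ starts by $u$ in $(T,2T]$, this job had conditional probability at least $1/((H+1)m)$ of being selected, and its selection would have been lopsided. So the sum, over all starts in $(0,2T]$, of the conditional probability of being lopsided is at least $\delta/(2H+2)$ times the number of jobs in this class. That sum has mean $O(K)$, and hence so does the number of these jobs.
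\end{enumerate}
Dividing by $\lambda T$ gives $\limsup p\le C\sqrt{\delta/\eta}$. As $p$ does not depend on $\delta$, we get $p\to0$.

Since $\eta$ and $H$ are arbitrary, $\eps(Q_1-Q_2)\to0$ in probability, and hence in $L^1$. By symmetry and $\sum_uQ_u=dN$, we obtain $\E|\eps Q_u-d\eps N/K|\to0$. Finally $\E|Z-\eps N/K|\le r\eps$.\qed

\subsubsection*{Proof of Lemma~\ref{lem:rate}}
By Lemma~\ref{lem:coll} and (P5), $\sup_{t\le1}|\eps Q_u(t)-dZ(t)|\to0$ in probability. Since $Y_u(1)$ is uniformly integrable, $\eps Q_v-dZ\to0$ in $\Pp^0$-probability. Since $B_v$ is uniformly integrable, it suffices to treat functions $h(Z)$ of one variable.

Fix $T,k\ge1$. A \emph{pair} $(j,u)$ consists of a job $j$ started in $(0,T]$ and one of its servers $u$ other than its leader. By stationarity and (P4),
\begin{equation}\label{eq:pairs}
\lambda T\,\E^0[B_vh(Z)]=\E\sum_{(j,u)}\ \sum_t(e_j-t)\,h(Z(t-)),
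\end{equation}
where $t$ runs over the starts that define $\Lambda_{j,u}$.

Let $\xi_{s,1},\xi_{s,2},\dots$ be the unused part of the list of server $s$ at time $0$. Put $t_{s,1}=R_s(0)$ and $t_{s,i+1}=t_{s,i}+\xi_{s,i}$. These are the start times of $s$ for as long as it remains a leader. Define
\[
\Lambda^\circ_{v,i,u}=\sum_l(t_{v,i+1}-t_{u,l})\,\one\{t_{v,i}<t_{u,l}<t_{v,i+1}\},\qquad h_0=h(\eps N(0)/K).
\]
For a pair $(j,u)$, let $v$ be the leader of $j$, and let $j$ be its $i$-th start after time $0$. Given $T'>T$ and $\eta>0$, call the pair \emph{good} if $e_j<T'$, both $u$ and $v$ are leaders throughout $[0,T']$, and $|h(Z)-h_0|\le\eta$ on $[0,T']$. Distinct jobs almost surely do not finish together, so $\Lambda_{j,u}=\Lambda^\circ_{v,i,u}$ for a good pair.

By Lemma~\ref{lem:burst} and (P5), the expected number of pairs that are not good is at most $d\lambda T\,\Pp(X>T'-T)+o(K)$. Also $\E\sum_{(j,u)}\Lambda_{j,u}^2\le C\lambda T$. Use Cauchy--Schwarz for the pairs that are not good, and then let $T'\to\infty$ and $\eta\to0$. We find that \eqref{eq:pairs} equals
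\begin{equation}\label{eq:ideal}
\E\sum_{(j,u)}(\Lambda^\circ_{v,i,u}\wedge k)\,h_0+O(KT/k)+o(K).
\end{equation}
Here the constant in $O(\cdot)$ does not depend on $T$ or $k$.

For $u\ne v$, let $\pi_{vu}(t)$ be the fraction of the jobs waiting at $v$ that have a copy at $u$, taken to be zero if $Q_v=0$. Then $\sum_u\pi_{vu}=d-1$ when $Q_v\ge1$. The variables $\Lambda^\circ_{v,i,u}$ and $h_0$ are determined by the state at time $0$ and the lists. By (P2), we may therefore replace the indicator that the $i$-th job started by $v$ has a copy at $u$ by the value of $\pi_{vu}$ just before that start. Moreover,
\[
\sup_{t\le T}\sum_u|\pi_{vu}(t)-\pi_{vu}(0)|\le2d\min\Big(1,\frac{I_v(T)+Y_v(T)}{Q_v(0)}\Big)\to0\quad\text{in probability}.
\]
With probability tending to one, the starts of $v$ in $(0,T]$ are exactly the $t_{v,i}\le T$, and both counts are at most $n_v(T)$. So, up to $o(K)$, the expectation in \eqref{eq:ideal} equals
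\[
\sum_v\E\Big[h_0\sum_{u\ne v}\pi_{vu}(0)\sum_{i:\,t_{v,i}\le T}(\Lambda^\circ_{v,i,u}\wedge k)\Big].
\]
Condition on the observed past at time $0$, which determines $h_0$ and $\pi(0)$. Removing the truncation changes the mean of the innermost sum by $O(T/k)$. The mean of $\Lambda^\circ_{v,i,u}$, given $t_{v,i}$ and $R_u(0)$, is $\varphi(t_{v,i}-R_u(0))$, where
\[
\varphi(y)=\E\sum_{l\ge0}(X+y-S_l)^+\,\one\{S_l>y\},
\]
and $0=S_0<S_1<\cdots$ is a renewal sequence with the law of $X$ for its steps, independent of $X$. The function $\varphi$ is bounded. By Blackwell's renewal theorem, $\varphi(y)\to\int_0^\infty\E(X-x)^+dx=\sigma$ as $y\to\infty$. Since $R_u(0)$ and $R_v(0)$ have conditional means at most $r$, the untruncated sum has conditional mean $\sigma T+o(T)$ as $T\to\infty$, uniformly over the observed past and along the sequence.

Divide by $\lambda T$ and pass to the limit along the sequence, using $\E h_0\to\E h(\bar Z)$ and $\Pp(Q_v\ge1)\to1$. Then let $k\to\infty$ and $T\to\infty$.\qed

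\subsubsection*{Proof of Lemma~\ref{lem:loss}}
By \eqref{eq:R} and (P3), for every $\eta>0$,
\[
1\ge\eps^{-1}\langle R\rangle\ge\rho\,\E^0\frac{B_v}{\eps Q_v+\eta}\to(d-1)\sigma\,\E\frac1{d\bar Z+\eta}.
\]
Letting $\eta\to0$ proves the first claim. In particular $\bar Z>0$ almost surely, and $\Pp(\bar Z\le\eta)=o(\eta)$ as $\eta\to0$.

Split $\E[(1-\ell_u)g(Z)]$ into the contributions of idle time and of follower periods. Within a follower period, replace $g(Z)$ by its value at the beginning. By (P5) and \eqref{eq:R}, the error is $O(\eps\langle R+R^2\rangle)=O(\eps^2)$. Let $\chi$ equal $0$ on $[0,\eta]$ and $1$ on $[2\eta,\infty)$, and be linear in between. By (P3) and Lemma~\ref{lem:rate},
\[
\eps^{-1}\big\langle g(Z)\chi(\eps Q_u)R\big\rangle=\rho\,\E^0\Big[B_v\,g(Z)\frac{\chi(\eps Q_v)}{\eps Q_v}\Big]\to\kappa\sigma\,\E\Big[\frac{g(\bar Z)\chi(d\bar Z)}{\bar Z}\Big].
\]
As $\eta\to0$, the right side tends to the claimed limit by dominated convergence.

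It remains to bound the probability that $u$ is idle, or is in a follower period that began with $\eps Q_u\le2\eta$. In that case either $\ell_u=0$ and $\eps Q_u\le3\eta$, or more than $\eta/\eps$ copies have arrived at $u$ since the period began. The second event has probability at most $d\eps\langle R^2\rangle/\eta=o(\eps)$. For the first, apply \eqref{eq:e2} with $L=\lceil4\eta/\eps\rceil$ and $\eta<1$:
\[
\limsup\ \eps^{-1}\,\Pp(\ell_u=0,\ \eps Q_u\le3\eta)\le\frac C\eta\,\Pp(d\bar Z\le4\eta).
\]
The right side tends to zero with $\eta$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:ros}}
Stability is part of Lemma~\ref{lem:est}. From any sequence with $\eps\to0$, extract a subsequence along which $Z$ converges in law to $\bar Z$ and $K\to\bar K\in\{d,d+1,\dots,\infty\}$.

Let $g$ be smooth with compact support in $(0,\infty)$, and let $\Phi'=g$. In steady state the mean rate of change of $\Phi(Z)$ is zero. By (P5),
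\[
0=-\eps\,\E[\ell_ug(Z)]+\lambda\,\E\big[\Phi(Z+\tfrac\eps K)-\Phi(Z)\big]+\lambda\,\E^0\big[\Phi(Z+\tfrac{\eps(X-1)}K)-\Phi(Z)\big].
\]
Expand to second order and divide by $\eps^2$:
\[
\eps^{-1}\E[(1-\ell_u)g(Z)]-\E g(Z)+\frac\rho{2K}\big(\E g'(Z)+\mathrm{Var}(X)\,\E^0g'(Z)\big)=O(\eps).
\]
By Palm inversion and (P5),
\[
\E[\ell_ug'(Z)]=\rho\,\E^0\int_0^Xg'(Z(t))\,dt=\rho\,\E^0g'(Z)+O(\eps).
\]
Hence $\E^0g'(Z)\to\E g'(\bar Z)$. With Lemma~\ref{lem:loss} we conclude that
\begin{equation}\label{eq:ode}
\E\Big[\frac\sigma{\bar K}\,g'(\bar Z)+\Big(\frac{\kappa\sigma}{\bar Z}-1\Big)g(\bar Z)\Big]=0 .
\end{equation}
Recall that $\bar Z>0$. If $\bar K=\infty$, then \eqref{eq:ode} forces $\bar Z=\kappa\sigma$. If $\bar K<\infty$, put $w(z)=z^{\kappa\bar K}e^{-\bar Kz/\sigma}$. Then \eqref{eq:ode} reads $\E[(gw)'(\bar Z)/w(\bar Z)]=0$ for all such $g$, so $\bar Z$ has a density proportional to $w$. This is the Gamma law with shape $1+\kappa\bar K$ and scale $\sigma/\bar K$. In both cases $\E\bar Z=\sigma(\kappa+1/\bar K)$.

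Finally, $\bar N=N+\sum_u\ell_u$, so $\E|\eps\bar N/K-Z|=O(\eps)$. This gives the two limit laws. By Lemma~\ref{lem:coll}, $Z$ is uniformly integrable, and Little's law yields
\[
\eps D^{ROS}(K,\rho)=\frac{\eps\,\E\bar N}{\rho K}\to\sigma\Big(\kappa+\frac1{\bar K}\Big).
\]
As the original sequence was arbitrary, the convergence is uniform in $K$.\qed

\end{document}
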